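# Sharp decay of global shock waves for 2-D and 3-D unsteady potential flow at every piston speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Witt and Yin proved that the shock driven by a pointed, nearly round piston exists globally when the piston speed is large and $1<\gamma<3$, with a decay rate slower than $t^{-1}$. We prove global existence and stability, without symmetry, for every piston speed and every $\gamma\ge1$. We also determine the optimal decay exponent $m_*$, which always exceeds $(n+1)/2$. In two dimensions, $m_*\ge2$ at all speeds. For $\gamma>1$ and speeds tending to infinity, $m_*$ tends to $2$ in two dimensions and to an Airy constant, about $2.75$, in three.

**Contents**

§1. Introduction
§2. Properties of the background solution
§3. Linearization and reformulation of problem (1.1)–(1.3)
§4. Weighted energy estimates and global existence
§5. Proof of Theorem 1.1
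§6. Proof of Theorem 1.2 (i)
§7. Proof of Theorem 1.2 (ii)
Appendix A. Computations for the barrier function
References

## §1. Introduction

A piston that grows from a point into a gas at rest drives a shock ahead of it. For a round piston of constant speed the flow is self-similar. It was computed by Taylor [8], and Chen [1] constructed it for potential flow, together with self-similar perturbations of it.

Time-dependent perturbations have mostly been studied under radial symmetry. See [2], [4] for weak solutions of the Euler equations, [9] for piecewise smooth solutions at small upstream density, and [5] for weak viscous shocks. Without symmetry, Godin [3] obtained global shocks in special domains with a Dirichlet condition. For the piston problem itself, the only global stability theorem for nonradial time-dependent perturbations that we know is that of Li, Witt and Yin [6]. It requires a very fast piston.

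Let $n=2,3$ and $P=A\rho^\gamma$ with $\gamma\ge1$. Let $\rho_0>0$ be the density of the gas at rest. Put $c^2=P'(\rho)$ and $h(\rho)=\int_{\rho_0}^\rho c^2\,d\rho/\rho$, and write $x=r\omega$ with $\omega\in\mathbb S^{n-1}$. The piston is $\Sigma: r=tb(t,\omega)$ and the unknown shock is $\Gamma: r=\zeta(t,\omega)$. In the region $\Omega_+$ between them, the potential satisfies
$$\partial_t\rho+\operatorname{div}(\rho\nabla_x\Phi)=0,\qquad \partial_t\Phi+\tfrac12|\nabla_x\Phi|^2+h(\rho)=0.\tag{1.1}$$
The slip condition is
$$(\partial_t+\nabla_x\Phi\cdot\nabla_x)(r-tb)=0\quad\text{on }\Sigma.\tag{1.2}$$
Continuity of the potential, the Rankine–Hugoniot condition and the entropy condition read
$$\Phi=0,\qquad(\rho-\rho_0)\partial_t\Phi+\rho|\nabla_x\Phi|^2=0,\qquad\rho>\rho_0\quad\text{on }\Gamma.\tag{1.3}$$

For $b\equiv b_0$, let $\hat\Phi=t\hat\phi(r/t)$, $\zeta=s_0t$ be the self-similar solution, with $\hat\phi$ extended slightly beyond $[b_0,s_0]$. Let $Z^i$ stand for any product of $i$ fields among $t\partial_t+r\partial_r$ and the rotations. Set
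$$|b|_{j,m}=\sup_{t>0,\ \omega}(1+t)^m\sum_{i\le j}|Z^ib|.$$
The exponent $m_*$ below is defined in (3.4) through an explicit ordinary differential equation.

**Theorem 1.1.** *Let $n=2,3$, $\gamma\ge1$ and $b_0>0$. Then $\frac{n+1}2<m_*<\infty$. For each integer $l\ge1$ there are $j_0$ and $\varepsilon_0>0$ with the following properties.*

*(i) If $0\le m<m_*$ and $\varepsilon=|b-b_0|_{j_0,m}\le\varepsilon_0$, then (1.1)–(1.3) has a $C^{l+1}$ solution for $0<t<\infty$, and*
$$\sum_{i\le l}t^i|\nabla_{t,x}^{i+1}(\Phi-\hat\Phi)|+\sum_{i\le l+1}\Big|Z^i\Big(\frac\zeta t-s_0\Big)\Big|\le C_m\varepsilon(1+t)^{-m}.\tag{1.4}$$
*The solution is unique near the background, in the sense of Theorem 4.3.*

*(ii) If $m>m_*$, there is $b_1\in C_c^\infty((0,\infty)\times\mathbb S^{n-1})$ such that, for all small $\varepsilon>0$, the solution with $b=b_0+\varepsilon b_1$ satisfies*
$$\limsup_{t\to\infty}\ t^m\sup_\omega|\zeta/t-s_0|=\infty.$$

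*(iii) Let $0\le m<\frac{n+1}2$ and $b_\infty=b_\infty(\omega)$. Suppose $|b_\infty-b_0|_{j_0,0}$ and $\varepsilon=|b-b_\infty|_{j_0,m}$ are small, depending on $m$. Then the solution for $b_\infty$ is self-similar, and (1.4) holds on the common domain with this solution in place of the background.*

For $d\ge0$, let $\mathcal A_d(X)$ solve $\mathcal A''+X\mathcal A=0$ with $\mathcal A(-d)=1$, $\mathcal A'(-d)=0$. Let $X_d$ be its first zero to the right of $-d$, and put
$$\alpha(d)=1-d\Big/\int_{-d}^{X_d}\mathcal A_d^2\,dX,\qquad\alpha_*=\inf_{d\ge0}\alpha(d).\tag{1.5}$$
We show in §7 that $0<\alpha_*<1$. Numerically $\alpha_*\approx0.75$; this value is not used in any proof.

**Theorem 1.2.** *(i) If $n=2$, then $m_*\ge2$ for all $\gamma\ge1$ and $b_0>0$.*

*(ii) If $\gamma>1$ and $b_0\to\infty$, then $m_*\to2$ for $n=2$, and $m_*\to2+\alpha_*$ for $n=3$.*

**Remark 1.1.** Theorem 1.1 of [6] assumes that $b_0$ is large and $1<\gamma<3$. It gives the exponents below $\frac54-\frac14\sqrt{(\gamma+1)/2}$ for $n=2$ and below $\frac32-\frac14\sqrt{(\gamma+7)/2}$ for $n=3$. Both numbers are less than $1$.

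**Remark 1.2.** Some decay of $b-b_0$ is needed for convergence to $\hat\Phi$, as $b\equiv b_0+\varepsilon$ shows. The hypothesis printed in [6] is covered by our case $m=0$, while Appendix B of [6] uses decay of order $1/t$. We work at an arbitrary finite order of smoothness, whereas [6] works in $C^\infty$.

**Remark 1.3.** For $n=2$ and $\gamma>1$, the best threshold valid at all speeds is exactly $2$. The natural guess $m_*\ge n$ is false for $n=3$. In that dimension we have not determined $\inf_{b_0}m_*$; for $\gamma>1$ it lies in $[2,2+\alpha_*]$.

We now describe the proof. As in [6], we fix the shock by a partial hodograph transformation (see also [7]) and combine a multiplier with a Hardy-type inequality. In [6] the necessary signs come from expansions for large $b_0$. We use instead the standard change of time that diagonalizes a stationary radial acoustic metric. In these variables the linearized problem is exactly a damped wave equation, with a dissipative condition at the shock, for every $b_0$.

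Working on the whole line in $\log t$ makes a separate construction near $t=0$ unnecessary. A uniform resolvent bound and conservation of mass then give the sharp rate. The Airy constant comes from waves that graze the piston.

In §2 we study the background, and in §3 we reformulate the problem. Global existence is proved in §4 and sharp decay in §5. The exponent $m_*$ is estimated in §6 and §7.

Throughout, $k=\frac{n-1}2$ and $\beta=\frac{\gamma-1}2$. Constants may depend on the background, except in §7.

## §2. Properties of the background solution

Put $s=r/t$, $u=d\hat\phi/ds$, $q=s-u$ and $a=c^2-q^2$. The self-similar problem is
$$u_s=-\frac{(n-1)c^2u}{sa},\qquad\rho_s=\frac{\rho q}{c^2}u_s,\qquad u(b_0)=b_0,\tag{2.1}$$
$$\rho q=\rho_0s,\qquad2h(\rho)=s^2-q^2,\qquad\rho>\rho_0\qquad\text{at }s=s_0.\tag{2.2}$$
We use the dimensionless quantities
$$K=\frac cs,\qquad M=\frac qc,\qquad\delta=KM,\qquad v=\frac us=1-\delta,\qquad\kappa=K|_{s=s_0}.$$
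The existence of the profile is classical (cf. [1]). We include a proof that covers our range of parameters.

**Lemma 2.1.** *For each $b_0>0$, problem (2.1)–(2.2) has a smooth solution with $u>0$ and $0\le q<c$. Along it, $K$ decreases, $M$ and $\delta$ increase, and $M<\min(K,1/K)$. At $s=s_0$ we have $\delta=\rho_0/\rho$ and*
$$\kappa^{-2}=\frac1{1-\delta^2}\int_{\delta^2}^1x^{\beta-1}dx.\tag{2.3}$$

**Proof.** Prescribe $\rho_+=\rho(s_0)>\rho_0$. Then (2.2) determines $s_0$ and $u_+=u(s_0)$, and gives (2.3). Hence
$$\kappa^{-2}\le\frac{2\log(1/\delta)}{1-\delta^2}<\frac1\delta.$$
This says $c^2>qs$ at $s_0$, that is, $M<K$.

Integrate (2.1) towards smaller $s$. While $q>0$, the quantities $u,\rho,a$ increase, $q$ decreases at rate at least $1$, and $u<s$. The density stays bounded because $dh=q\,du$. Thus $q$ has a transversal first zero $b_0\in(u_+,s_0)$, which depends smoothly on $\rho_+$. The monotonicity assertions follow, and $KM=\delta<1$.

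As $\rho_+\to\infty$ we have $b_0>u_+\to\infty$. It remains to show that $b_0\to0$ as $\rho_+\to\rho_0$. Suppose that $b_0$ stays away from $0$ along a sequence, and put $\varsigma=s_0-s$.

Since $c^2>q(q+u_+)$ at $s_0$, we have $c-q\ge u_+/3$ there. Hence $c-q\ge\varsigma+u/3$ throughout. Also $2c^2/(s(c+q))=1+O(\varsigma+u)$. As $n\le3$, this gives
$$\frac{du}{d\varsigma}\le\frac u{\varsigma+u/3}+Cu.$$
Consequently, with $u_1=e^{-C\varsigma}u$, the function $\varsigma/u_1-\frac13\log u_1$ is nondecreasing in $\varsigma$. It tends to $+\infty$ at $s_0$ and stays bounded at $b_0$, which is a contradiction. ∎

Introduce
$$y=\int_{b_0}^s\frac ca\,ds\in[0,L],\qquad\mu=\frac{c(b_0)b_0}{cu},\qquad U=\frac a{s^2}=K^2(1-M^2).$$
From now on a prime on a function of $y$ means $d/dy$. Equations (2.1) give
$$\begin{gathered}K'=-K^2(1-M^2)-2k\beta\delta v,\qquad M'=1-M^2+2kv(1+\beta M^2),\qquad\delta'=Kv(n-M^2),\\ p:=\frac{\mu'}\mu=2k(K+\beta Mv),\qquad G:=-\frac{U'}{2U}=K+Mv\Big(1+\frac{2k(1+\beta)}{1-M^2}\Big).\end{gathered}\tag{2.4}$$
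They also give
$$M'+pM=n-M^2+4k\beta M^2v,\qquad\mu=\text{const}\cdot\frac{\rho s^{n-1}}c\exp\Big(2k\int_0^yM\Big).\tag{2.5}$$
In particular $(\mu M)'>2k\mu$, so
$$2k\int_0^L\mu\,dy<\kappa\mu(L).\tag{2.6}$$

**Lemma 2.2 (Hardy-type inequality).** *For $\phi\in H^1(0,L)$,*
$$\mathfrak q(\phi):=\int_0^L\mu\big(|\phi'|^2-k^2|\phi|^2\big)dy+k\kappa\mu(L)|\phi(L)|^2\ge C^{-1}\|\phi\|_{H^1}^2.$$

**Proof.** Expand $|\phi'+kM\phi|^2$ and integrate the cross term by parts. Using $M(0)=0$, $M(L)<\kappa$ and (2.5), we obtain
$$\mathfrak q(\phi)\ge\int_0^L\mu\big(|\phi'+kM\phi|^2+k(k+1)(1-M^2)|\phi|^2\big)dy.\qquad∎$$

## §3. Linearization and reformulation of problem (1.1)–(1.3)

### §3.1. The linearized problem and the exponent $m_*$

Put $\tau=\log t$ and $T=\tau-\int_0^yM$. On $Q=\mathbb R_T\times(0,L)_y\times\mathbb S^{n-1}$, the fields $Z$ are $\partial_T$ and the rotations. Define
$$\mathcal L=(\partial_T+1)(\partial_T+n)-\mu^{-1}\partial_y(\mu\partial_y)-U\Delta_\omega,\qquad\mathcal B=\big(\partial_y+\kappa(\partial_T+n)\big)\big|_{y=L}.$$

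**Lemma 3.1.** *Write the variation of $\Phi$ as $\dot\Phi=e^T\Psi$, and that of $b$ as $\dot b$. Up to nonvanishing factors, the linearization of (1.1)–(1.3) at the background is*
$$\mathcal L\Psi=0,\qquad\partial_y\Psi|_{y=0}=c(b_0)(\partial_T+n)\dot b,\qquad\mathcal B\Psi=0.\tag{3.1}$$

**Proof.** Bernoulli's law gives $t\dot\rho=-\rho c^{-2}(\dot\Phi_\tau-q\dot\Phi_s)$. With $J=\rho s^{n-1}$, the linearized mass equation is
$$(\partial_\tau+n-1)\Big[\frac J{c^2}(\dot\Phi_\tau-q\dot\Phi_s)\Big]-\partial_s\Big[\frac J{c^2}(q\dot\Phi_\tau+a\dot\Phi_s)\Big]=\frac J{s^2}\Delta_\omega\dot\Phi.$$
Substitute $\partial_\tau=\partial_T$ and $a\partial_s=c\partial_y-q\partial_T$, and multiply by $a/J$. The mixed derivatives cancel, and by (2.5) we get
$$\dot\Phi_{TT}+(n-1)\dot\Phi_T=\mu^{-1}(\mu\dot\Phi_y)_y+U\Delta_\omega\dot\Phi.$$
This is $\mathcal L\Psi=0$. The condition at $y=0$ follows from (1.2) and $u_s(b_0)=-(n-1)$.

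On the shock, $\dot\zeta=-\dot\Phi/u$. Let $R_0,R_1$ be the derivatives of $(\rho-\rho_0)\Phi_t+\rho|\nabla_x\Phi|^2$ with respect to $\Phi_t,\Phi_r$. By (2.2),
$$R_0=\rho u\Big(\frac1s+\frac q{c^2}\Big),\qquad R_1-sR_0=\frac{\rho ua}{c^2}.$$
The linearized jump condition is $R_0\dot\Phi_\tau+(R_1-sR_0)(\dot\Phi_s-u_s\dot\Phi/u)=0$. By (2.1), its left side equals
$$\frac{\rho u}c\big(\dot\Phi_y+\kappa(\partial_T+n-1)\dot\Phi\big).\qquad∎$$

For $\lambda\in\mathbb C$ we always write $z=\lambda+\frac{n+1}2=-\alpha+i\eta$. For $\ell=0,1,\dots$, put $V=\ell(\ell+n-2)U$ and let $f$ solve
$$f''+pf'=(V+z^2-k^2)f,\qquad f(0)=1,\quad f'(0)=0.\tag{3.2}$$
Set
$$\mathcal D_\ell(\lambda)=f'(L)+\kappa(\lambda+n)f(L).\tag{3.3}$$
For $\ell=0$ and $\lambda=-n$ we have $f\equiv1$ and $\mathcal D_0(-n)=0$. This zero is simple, since by (2.6)
$$\partial_\lambda\mathcal D_0(-n)=\kappa-\frac{2k}{\mu(L)}\int_0^L\mu>0.$$
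It corresponds to a change of total mass, which a piston cannot produce. We therefore define
$$m_*=-\sup\Big\{\operatorname{Re}\lambda:\ \frac{\mathcal D_0(\lambda)}{\lambda+n}=0\ \text{ or }\ \mathcal D_\ell(\lambda)=0\text{ for some }\ell\ge1\Big\}.\tag{3.4}$$

If $\mathcal D_\ell(\lambda)=0$, then $f(L)\ne0$ and
$$z^2\int\mu|f|^2+z\kappa\mu(L)|f(L)|^2+\mathfrak q(f)+\int\mu V|f|^2=0.$$
This quadratic equation for $z$ has positive coefficients. Hence
$$\mathcal D_\ell(\lambda)\ne0\quad\text{for }\operatorname{Re}z\ge0.\tag{3.5}$$

In particular, the profile of Lemma 2.1 is unique. Indeed, if $db_0/d\rho_+$ vanished, then $\partial\hat\Phi/\partial\rho_+$ would give a nonzero stationary radial solution of (3.1) with $\dot b=0$.

### §3.2. Transformation to a fixed domain

Let $\dot b=b-b_0$. Let $\mathbf n(t,\omega)$ be the outer unit normal of the piston, and let $v_{\mathbf n}=(b+\partial_\tau b)\,\omega\cdot\mathbf n$ be its normal speed. Choose cutoffs $\chi_0(s),\chi_1(s)$ with disjoint supports, equal to $1$ near $b_0$ and near $s_0$ respectively.

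Given a function $\psi$ on $Q$, put $\varphi=e^{T-\tau}\psi$ and define $\Phi$ by
$$\begin{aligned}x&=t\Big(s\omega+\chi_0\big[\dot b\,\omega+(s-b_0)(\mathbf n-\omega)\big]-\chi_1\frac\varphi u\,\omega\Big),\\ \Phi(t,x)&=t\Big(\hat\phi(s)+\chi_0\,(s-b_0)(v_{\mathbf n}-b_0)+(1-\chi_1)\varphi\Big).\end{aligned}\tag{3.6}$$
Here $s$ is now a coordinate on $Q$. For $\psi$ small in $C^1$ and $\dot b$ small in $C^3$, the first formula maps $Q$ diffeomorphically onto $\{tb<r<\zeta\}$, where
$$\zeta/t=s_0-(\varphi/u)|_{s=s_0}.\tag{3.7}$$
On $r=\zeta$ we automatically have $\Phi=0$ and $\rho>\rho_0$.

Let $\nabla$ be the covariant derivative of the product metric on $Q$. Call an operator $\mathcal P=\mathfrak p^{ij}\nabla_i\nabla_j$, with $\mathfrak p$ symmetric, *admissible* if $\mathfrak p^{yT}$ and $\mathfrak p^{y\omega}$ vanish at $y=0$.

**Lemma 3.2.** *Under (3.6), problem (1.1)–(1.3) becomes*
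$$(\mathcal L+\mathcal P)\psi=\mathcal F,\qquad\partial_y\psi|_{y=0}=0,\qquad\mathcal B\psi=\mathcal G.\tag{3.8}$$
*Here $\mathfrak p,\mathcal F,\mathcal G$ are smooth functions of $(y,\omega,\psi,\nabla\psi,Z^{\le3}\dot b)$. With $N_1=|\psi|+|\nabla\psi|$ and $N_2=|Z^{\le3}\dot b|$, they satisfy*
$$\mathfrak p=O(N_1+N_2),\qquad\mathcal F=O(N_1^2+N_2),\qquad\mathcal G=O(N_1^2).$$
*The operator $\mathcal P$ is admissible whenever $\partial_y\psi|_{y=0}=0$. The part of (3.8) that is linear in $(\psi,\dot b)$ is (3.1), with*
$$\Psi=\psi+e^{\tau-T}\chi_0\big[(s-b_0)(\dot b+\partial_\tau\dot b)-u\dot b\big].\tag{3.9}$$

**Proof.** Differentiate (3.6) twice. Second derivatives of $\varphi$ enter the pulled-back Hessian of $\Phi$ only through
$$t\,(1-\chi_1+\chi_1\Phi_r/u)\,\nabla^2\varphi,$$
and the factor in parentheses is close to $1$. So the new equation is quasilinear, and its principal symbol is a nonzero multiple of the pull-back of $(\xi_0+\nabla_x\Phi\cdot\xi)^2-c^2|\xi|^2$. By scaling, it has no explicit dependence on $T$.

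The first variation of $\Phi$ at fixed $(t,x)$ is $e^T\Psi$, with $\Psi$ as in (3.9). Lemma 3.1 and Taylor's formula now give the stated form of the equation and of the shock condition.

At $y=0$ we have $\partial_sx=t\mathbf n$, so $\mathbf n\cdot\nabla_x\Phi=v_{\mathbf n}+\partial_s\varphi$. Since $q(b_0)=0$, condition (1.2) is equivalent to $\partial_y\psi=0$. When it holds, the symbol pairs the conormal $(-v_{\mathbf n},\mathbf n)$ with $(\xi_0,\xi)$ to give $-c^2\mathbf n\cdot\xi$. This vanishes on covectors that annihilate $\partial_y$, which proves admissibility. ∎

## §4. Weighted energy estimates and global existence

### §4.1. The estimate of first order

Fix $1<m_1<\frac{n+1}2$. Let $\vartheta(T)$ be Lipschitz with $-1\le\partial_T\vartheta\le m_1$. We use the $L^2$ products with weight $e^{2\vartheta}\mu$ on $Q$ and, with subscript $\Gamma$, on $y=L$.

**Theorem 4.1.** *There is $\iota>0$ such that the following holds with $\mathcal M=\partial_T+\frac{n+1}2+\iota y\partial_y$. Suppose that $\mathcal P$ is admissible with $\|\mathfrak p\|_{C^1}$ small, that $\psi$ has finite weighted $H^2$ norm, and that $\partial_y\psi|_{y=0}=0$. Then*
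$$C^{-1}\big(\|(\psi,\nabla\psi)\|^2+\|(\psi,\nabla\psi)\|_\Gamma^2\big)\le\langle(\mathcal L+\mathcal P)\psi,\mathcal M\psi\rangle+C\|\mathcal B\psi\|_\Gamma^2.\tag{4.1}$$

**Proof.** Put $D=\partial_T+\frac{n+1}2$. Then $(\partial_T+1)(\partial_T+n)=D^2-k^2$ and $\mathcal B=\partial_y+\kappa(D+k)$. Integration by parts gives
$$\begin{aligned}\langle\mathcal L\psi,D\psi\rangle={}&\iint\Big(\frac{n+1}2-\partial_T\vartheta\Big)e^{2\vartheta}\Big\{\mathfrak q(\psi)+\int_0^L\mu\big(|D\psi|^2+U|\nabla_\omega\psi|^2\big)dy\Big\}d\omega\,dT\\&+\kappa\|D\psi\|_\Gamma^2-\langle\mathcal B\psi,D\psi\rangle_\Gamma.\end{aligned}$$
By Lemma 2.2, after adding $C\|\mathcal B\psi\|_\Gamma^2$ this controls $\|(\psi,\nabla\psi)\|^2$ and $\|(\psi,\psi_T,\psi_y)\|_\Gamma^2$. Next,
$$\langle\mathcal L\psi,y\psi_y\rangle\ge\frac L2\big(\|U^{1/2}\nabla_\omega\psi\|_\Gamma^2-\|\psi_T\|_\Gamma^2-\|\psi_y\|_\Gamma^2\big)-C\|(\psi,\nabla\psi)\|^2.$$
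For small $\iota$ this proves (4.1) when $\mathcal P=0$.

Now integrate $\langle\mathcal P\psi,\mathcal M\psi\rangle$ by parts. The boundary integrand is
$$\mathfrak p^{yj}\nabla_j\psi\,\mathcal M\psi-\tfrac12\iota y\,\mathfrak p^{ij}\nabla_i\psi\nabla_j\psi.$$
It vanishes at $y=0$ by admissibility and the Neumann condition. All other terms are at most $C\|\mathfrak p\|_{C^1}$ times the left side of (4.1), and can be absorbed. ∎

### §4.2. Estimates of higher order and solvability

Let $Q(T)$ and $\Gamma(T)$ be the parts of $Q$ and of $\{y=L\}$ over $(T-1,T+1)$. Put
$$[\psi]_j(T)=\|\psi\|_{H^{j+1}(Q(T))}+\|(\psi,\nabla\psi)\|_{H^j(\Gamma(T))},\qquad[F,g]_j(T)=\|F\|_{H^j(Q(T))}+\|g\|_{H^j(\Gamma(T))}.$$

**Theorem 4.2.** *Let $j\ge4$, and let $\mathcal P$ be admissible with $\varepsilon_1=\sup_T\|\mathfrak p\|_{H^j(Q(T))}$ small. If $[F,g]_j$ is bounded, then*
$$(\mathcal L+\mathcal P)\psi=F,\qquad\partial_y\psi|_{y=0}=0,\qquad\mathcal B\psi=g\tag{4.2}$$
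*has a unique solution with $[\psi]_j$ bounded. For $\vartheta(T)=\min\{m_1(T-T_0),T_0-T\}$, uniformly in $T_0$,*
$$\int e^{2\vartheta}[\psi]_j^2\,dT\le C\int e^{2\vartheta}[F,g]_j^2\,dT.\tag{4.3}$$
*In particular, $[F,g]_j\le e^{-mT}$ with $0\le m<m_1$ implies $[\psi]_j\le Ce^{-mT}$.*

**Proof.** *Step 1. The a priori estimate.* Let $\psi$ have finite weighted $H^{j+1}$ norm. The fields $Z$ commute with $\mathcal L$, $\mathcal B$ and $\partial_y$. Apply (4.1) to $Z^i\psi$ for $i\le j$. When $i=j$, replace one field by a difference quotient along its flow.

Since $\dim Q\le4$, the space $H^{j-1}$ is an algebra. Hence the commutators $[Z^i,\mathcal P]\psi$ in $L^2$, and $\mathcal P\psi$ in $H^{j-1}$, are locally bounded by $C\varepsilon_1\|\psi\|_{H^{j+1}}$. The remaining $y$-derivatives are recovered from $\mathcal L\psi=F-\mathcal P\psi$. Absorbing the small terms gives (4.3) for every weight allowed in §4.1. Uniqueness follows.

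*Step 2. Existence.* First let $F,g$ have compact support, and take $\vartheta=0$. Let $\Pi_N$ be the orthogonal projection onto $T$-frequencies in $[-N,N]$ and spherical harmonics of degree at most $N$. It commutes with $\mathcal L,\mathcal B,\mathcal M,Z$. So Step 1 applies to $\mathcal L+\varsigma\Pi_N\mathcal P$ on functions $\psi=\Pi_N\psi$, uniformly in $N$ and $\varsigma\in[0,1]$.

The fields $Z$ are bounded on the range of $\Pi_N$. Therefore the maps
$$(\mathcal L+\varsigma\Pi_N\mathcal P,\ \mathcal B):\ \{\psi\in\Pi_NH^{j+1}(Q):\psi_y|_{y=0}=0\}\to\Pi_NH^{j-1}(Q)\times\Pi_NL^2(\mathbb R\times\mathbb S^{n-1})$$
are bounded below, uniformly in $\varsigma$. For $\varsigma=0$ the map is onto, by (3.5) and the Fourier transform. The method of continuity gives surjectivity for $\varsigma=1$.

Solve with data $\Pi_N(F,g)$ and take a weak limit as $N\to\infty$. This solves (4.2). For general data, cut off in $T$ and pass to the limit using (4.3). ∎

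### §4.3. The nonlinear problem

**Theorem 4.3.** *Let $j\ge5$. There is $\varepsilon_2>0$ such that, for small $|\dot b|_{j+3,0}$, problem (3.8) has exactly one solution with $\sup[\psi]_j\le\varepsilon_2$. It satisfies $[\psi]_j\le C|\dot b|_{j+3,0}$. The solutions for two such pistons $b,\bar b$ satisfy*
$$[\psi-\bar\psi]_{j-1}\le C_m|b-\bar b|_{j+3,m}\min(1,e^{-mT}),\qquad0\le m<m_1.\tag{4.4}$$

**Proof.** Consider the set of $\psi$ with $\sup[\psi]_j\le\varepsilon_2$ and $\psi_y|_{y=0}=0$. It is complete for the norm $\sup[\,\cdot\,]_{j-1}$. Given such a $\psi$, evaluate $\mathcal P,\mathcal F,\mathcal G$ at $\psi$ and solve (4.2). This is possible by Lemma 3.2 and Theorem 4.2.

The new function has $[\,\cdot\,]_j\le C(|\dot b|_{j+3,0}+\sup[\psi]_j^2)$. By Theorem 4.2 at order $j-1$, the map has Lipschitz constant $C(\varepsilon_2+|\dot b|_{j+3,0})$. The contraction principle gives the first two assertions.

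The difference $\psi-\bar\psi$ solves (4.2) with
$$[F,g]_{j-1}\le C\varepsilon_2[\psi-\bar\psi]_{j-1}+C|b-\bar b|_{j+3,m}\min(1,e^{-mT}).$$
The first term is absorbed in (4.3), and (4.4) follows. ∎

By (3.6), (3.7) and Sobolev embedding, this proves Theorem 1.1 (i) for $m\le1$. If $\bar b=b_\infty(\omega)$, uniqueness shows that $\bar\psi$ is independent of $T$. Thus (4.4), with $m_1>m$, proves Theorem 1.1 (iii).

## §5. Proof of Theorem 1.1

### §5.1. A uniform resolvent estimate

Let $\mathcal R_\ell(\lambda)$ be the solution operator $(F,g)\mapsto\phi$, for $g_0=0$, of the problem
$$-\phi''-p\phi'+(V+z^2-k^2)\phi=F,\qquad\phi'(0)=g_0,\qquad\phi'(L)+\kappa(\lambda+n)\phi(L)=g.\tag{5.1}$$
For any $g_0$, Green's formula gives
$$\mu(L)\mathcal D_\ell(\lambda)\phi(L)=\int_0^L\mu Ff\,dy+\mu(L)f(L)g-g_0.\tag{5.2}$$
For the solution $f$ of (3.2), set
$$W=\eta^2+k^2-\alpha^2-V,\qquad I(y)=\int_0^y\mu|f|^2,\qquad E=|f'|^2+W|f|^2.$$
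Then $W'=2GV$, and
$$\begin{gathered}\mu\operatorname{Im}(f'\bar f)=-2\alpha\eta I,\qquad\big(\mu\operatorname{Re}(f'\bar f)\big)'=\mu(|f'|^2-W|f|^2),\\E'=-2p|f'|^2+2GV|f|^2-4\alpha\eta\operatorname{Im}(f'\bar f).\end{gathered}\tag{5.3}$$

**Lemma 5.1.** *For bounded $\alpha$ and large $|\eta|$, uniformly in $\ell$,*
$$\eta^2I(L)\le C\mathcal E,\qquad\text{where }\mathcal E=|f'(L)|^2+\eta^2|f(L)|^2.$$

**Proof.** Let $|f|$ attain its maximum at $y_1$. The case $y_1=L$ is immediate. Otherwise $(|f|^2)'=0$ and $(|f|^2)''\le0$ at $y_1$, so $W(y_1)\ge0$.

By (5.3), $\int_0^{y_1}WI'\ge0$. Since $V$ is nonincreasing and $I'\le C|f(y_1)|^2$, we obtain
$$W(y_1)I(y_1)\ge\int_0^{y_1}W'I\ge\frac{V(y_1)I(y_1)^2}{C|f(y_1)|^2}.$$
Also $I(y_1)\le C|f(y_1)|^2$ and $V+W\ge\eta^2/2$. Hence $\eta^2I(y_1)\le CE(y_1)$.

On $[y_1,L]$ we have $W\ge0$. There, (5.3) and Young's inequality give $E'+CE\ge C^{-1}\eta^2|f|^2$. Therefore
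$$E(y_1)+\eta^2\int_{y_1}^L|f|^2\le CE(L)\le C\mathcal E.\qquad∎$$

**Lemma 5.2.** *We have $\frac{n+1}2<m_*<\infty$. Let $\frac{n+1}2<m_2<m_*$. Then $\mathcal R_\ell(\lambda):L^2\times\mathbb C\to L^2$ is holomorphic and bounded in $-m_2\le\operatorname{Re}\lambda\le1$, uniformly in $\ell$. For $\ell=0$, a neighbourhood of the simple pole $-n$ is to be excluded.*

**Proof.** For bounded $\lambda$ and large $\ell$, problem (5.1) is uniformly coercive. So only large $|\eta|$ requires attention. Put
$$Y_\ell(\lambda)=\frac{f'(L)}{(\lambda+n)f(L)},$$
so that $\mathcal D_\ell=0$ means $Y_\ell=-\kappa$. Differentiating (3.2) in $\lambda$ gives
$$\mu(L)\,(f\partial_\lambda f'-f'\partial_\lambda f)(L)=2z\int_0^L\mu f^2.$$
By Lemma 5.1, $|\partial_\lambda Y_\ell|\le C(1+|Y_\ell|^2)$ for bounded $\alpha$ and large $|\eta|$.

Take any sequences $\ell_j$ and $|\eta_j|\to\infty$. By Marty's normality criterion, a subsequence of $Y_{\ell_j}(i\eta_j+\cdot)$ converges locally uniformly on $\mathbb C$, in the spherical metric, to a limit $Y_\infty$. On the line $\operatorname{Re}z=0$ the function $f$ is real, so $Y_\infty$ takes values in $i\mathbb R\cup\{\infty\}$ there. In particular $Y_\infty\ne-\kappa$ on that line. Zeros therefore cannot approach the line, and (3.5) gives $m_*>\frac{n+1}2$.

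Since $Y_\infty\not\equiv-\kappa$, Hurwitz's theorem shows that $Y_\infty$ omits $-\kappa$ in $\operatorname{Re}\lambda>-m_*$. Hence $|\mathcal D_\ell|\ge C^{-1}\mathcal E^{1/2}$ in our strip for large $|\eta|$. By (5.2) and Lemma 5.1,
$$|\eta\,\phi(L)|\le C(\|F\|+|g|).$$
Multiplying (5.1) by $\mu\bar\phi$ and taking imaginary parts, we find
$$-2\alpha\eta\int\mu|\phi|^2+\kappa\eta\mu(L)|\phi(L)|^2=\operatorname{Im}\Big(\int\mu F\bar\phi+\mu(L)g\bar\phi(L)\Big).$$
Thus $\|\mathcal R_\ell\|\le C/|\alpha|$.

The singularity at $\alpha=0$ is removed by a standard device. Apply the maximum principle to $(1+(z-i\eta_0)^2)\mathcal R_\ell$ on the part of the strip where $|\eta-\eta_0|\le1$. The scalar factor is $O(|\alpha|)$ on the boundary of this rectangle, which gives a uniform bound on $\eta=\eta_0$ near $\alpha=0$.

Finally, $\mathcal D_1$ is entire of exponential type, and $\mathcal D_1(\lambda)\sim C\lambda e^{L\lambda}$ with $C>0$ as $\lambda\to+\infty$. By Hadamard's theorem it has a zero, so $m_*<\infty$. ∎

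### §5.2. Proof of Theorem 1.1 (i)

Let $1<m<m_*$. Choose $m_2>m$ as in Lemma 5.2, with $m_2\ne n$.

*Step 1. Linear decay.* Consider (4.2) with $\mathcal P=0$ and $H^i$ data, $i\ge4$, of norm at most $1$ and supported in $|T|\le1$. Take the Laplace transform in $T$ and expand in spherical harmonics. Invert along $\operatorname{Re}\lambda=1$ and along $\operatorname{Re}\lambda=-m_2$.

Lemma 5.2 and Plancherel's theorem bound $i$ tangential derivatives of both solutions in the respective weighted spaces. The equation and interpolation bound the $y$-derivatives. The two solutions differ by a residue $A_0e^{-nT}$, where $A_0$ is a constant, $|A_0|\le C$, and $A_0=0$ if $m_2<n$.

Let $\chi$ be smooth, equal to $0$ for $T\le0$ and to $1$ for $T\ge1$. The first solution then satisfies
$$\|\psi-A_0\chi e^{-nT}\|_{H^i(Q(T))}\le C\min(e^T,e^{-m_2T}).$$

Now suppose $[F,g]_i\le\varepsilon\min(1,e^{-m''T})$ with $0\le m''\le m$. Split the data by a partition of unity in $T$ and sum the translated solutions. By (4.1), the sum is the only solution with bounded local $H^2$ norms. It has the form
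$$\psi=A(T)e^{-nT}+\psi_1,\qquad\|\psi_1\|_{H^i(Q(T))}+e^{-nT}\sum_{1\le j\le i}|\partial_T^jA|\le C\varepsilon e^{-m''T}.\tag{5.4}$$

*Step 2. Conservation of mass.* For the solution of Theorem 4.3, consider
$$\int_{tb<r<\zeta}\rho\,dx-\rho_0\,|\{r<\zeta\}|.$$
By (1.1)–(1.3) this is constant in $t$. It is $O(t^n)$ as $t\to0$, so it vanishes. Divide by $t^n$ and let $\mathcal N\psi$ be the part linear in $\psi$. Then
$$|\mathcal N\psi|\le C\sup(N_1^2+N_2),\tag{5.5}$$
where the supremum is taken at the given time $\tau$.

For $\psi=e^{-nT}$ we have $\dot\Phi=e^{(1-n)T}$, $t\dot\rho=2k\rho\dot\Phi/a$ and $\dot\zeta=-\dot\Phi/u$. By (2.2) and (2.5),
$$\mathcal N(e^{-nT})=C_0e^{-n\tau}\Big(2k\int_0^L\mu-\kappa\mu(L)\Big),\qquad C_0>0.\tag{5.6}$$
The bracket is nonzero by (2.6).

*Step 3. Iteration.* Suppose $\|\psi\|_{H^{i+2}(Q(T))}\le C\varepsilon\min(1,e^{-m'T})$. By (4.4) this holds with $m'=1$. Put $m''=\min(m,2m')$.

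Step 1 applies with $F=\mathcal F-\mathcal P\psi$ and $g=\mathcal G$. Insert (5.4) into (5.5). Since $T-\tau$ is bounded, (5.6) gives $|A(T)|e^{-nT}\le C\varepsilon e^{-m''T}$. So the supposed bound holds in $H^i$ with $m''$ in place of $m'$.

After at most $1+\log_2m_*$ steps we reach $m$. Hence $j_0$ and $\varepsilon_0$ can be chosen independently of $m$, and (1.4) follows. ∎

### §5.3. Proof of Theorem 1.1 (ii)

Put $m'=\frac34m_*$. Choose $\ell$ and a zero $\lambda_0$ counted in (3.4) with $\operatorname{Re}\lambda_0>-\min(m,2m')$. Then $\lambda_0\ne-n$: this zero of $\mathcal D_0$ is simple, and $\mathcal D_\ell(-n)=f'(L)>0$ for $\ell\ge1$.

Write $\tilde w(\lambda)=\int_{\mathbb R}e^{-\lambda T}w\,dT$. Take $b_1=b_2(\log t)\mathcal Y(\omega)$, where $\mathcal Y$ is a real normalized spherical harmonic of degree $\ell$, and $b_2\in C_c^\infty(\mathbb R)$ is real with $\tilde b_2(\lambda_0)\ne0$.

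By §5.2 and Lemma 3.2, the function (3.9) satisfies the condition at $y=0$ in (3.1), and
$$\mathcal L\Psi,\ \mathcal B\Psi=O\big(\varepsilon^2\min(1,e^{-2m'T})\big).$$
Let $\phi$ be the $\mathcal Y$-component of $\tilde\Psi$. For $-m'<\operatorname{Re}\lambda<0$, formula (5.2) reads
$$\mu(L)\mathcal D_\ell(\lambda)\phi(L)=-\varepsilon c(b_0)(\lambda+n)\tilde b_2(\lambda)+R(\lambda).$$
Here $R$ is holomorphic in $-2m'<\operatorname{Re}\lambda<0$, and $R(\lambda_0)=O(\varepsilon^2)$.

Suppose $\zeta/t-s_0=O(t^{-m})$. By (3.7), $\phi(L)$ is then holomorphic in $-m<\operatorname{Re}\lambda<0$, so the identity extends to $\lambda_0$. There its left side vanishes, while its right side does not for small $\varepsilon$. This contradiction completes the proof of Theorem 1.1. ∎

## §6. Proof of Theorem 1.2 (i)

Let $n=2$. By (2.4),
$$K'+pK=\delta^2,\qquad M'+pM=2-M^2+2\beta M^2v,\qquad M'-pM=2v-M^2.\tag{6.1}$$
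We allow $V=\Lambda U$ with any real $\Lambda\ge0$, and write $\mathcal D(\lambda;\Lambda)$ for (3.3). Property (3.5) remains valid.

**Lemma 6.1.** *If $\Lambda>0$, then $\mathcal D(\cdot\,;\Lambda)$ has no zero on the line $\operatorname{Re}\lambda=-2$.*

**Proof.** Suppose $\lambda=-2+i\eta$ is a zero. Then $\eta\ne0$, because $\mathcal D(-2;\Lambda)>0$. By (5.3), $f$ does not vanish. Put
$$\sigma=\frac V{\eta^2},\qquad\sigma_0=\sigma(0),\qquad w=1-\sigma,\qquad\theta=\frac I{I'},\qquad\xi=\frac{\mu E}{2\eta^2I}.$$
With $\alpha=\frac12$, the identities (5.3) give
$$\theta^2-2\xi\theta+w=-\Big(\frac{|f|'}{\eta|f|}\Big)^2,\qquad\xi'=1-p\xi+\frac{\bar G-\xi}\theta,\tag{6.2}$$
where
$$\bar G=pw+G\sigma=K+Mv\,\mathfrak g,\qquad\mathfrak g=\beta w+\sigma+\frac{(1+\beta)\sigma}{1-M^2}.$$
The boundary condition says that
$$|f|'=0,\qquad\theta=K,\qquad2K\xi=K^2+w\qquad\text{at }y=L.\tag{6.3}$$
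We shall contradict the last equality by a lower barrier for $\xi$.

For a locally Lipschitz function $\xi_0(y)$, (6.2) yields
$$\big(\mu I(\xi-\xi_0)\big)'=\mu I'\,\mathcal T(\theta),\qquad\mathcal T(\theta):=\theta(1-p\xi_0-\xi_0')+\bar G-\xi_0.$$
Wherever $\xi<\xi_0$, we have $\theta^2-2\xi_0\theta+w<0$. So the inequality $\xi\ge\xi_0$ propagates to the right, provided that
$$\mathcal T(\theta)\ge0\quad\text{whenever}\quad\theta^2-2\xi_0\theta+w<0.\tag{6.4}$$

Put $S=U/U(0)$, so that $\sigma=\sigma_0S$. Lemma A.1 provides a Lipschitz function $\Theta$ such that, for $y>0$,
$$\begin{gathered}0<\Theta-K\le\min(Mv,M/2),\qquad1-p\Theta-\Theta'\ge2\delta^3v,\\ \frac{v(1-M^2)}{1+\beta}\le S\le v,\qquad1-S<K\Theta.\end{gathered}\tag{6.5}$$
In particular, $\mathfrak g\ge\sigma_0v$ wherever $w\ge0$.

*Case 1: $\sigma_0\le1$.* Take
$$\xi_0=\sigma_0\frac{K+\Theta}2+\frac{1-\sigma_0}M.$$
Since $M'(0)=2$, we have $I(\xi-\xi_0)\to0$ as $y\to0$. Moreover $\xi_0\ge M$, and by (6.5)
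$$\frac{M^2}4-M\xi_0+w=\frac{M^2}4+\sigma_0\Big(v-S-\frac{M(\Theta-K)}2\Big)\ge0.$$
So only $\theta>M/2$ occurs in (6.4). By (6.1) and (6.5),
$$1-p\xi_0-\xi_0'\ge\frac{\sigma_0v(1+\delta)}2+\frac{2(1-\sigma_0)v}{M^2},\qquad\bar G-\xi_0\ge\sigma_0Mv\Big(v-\frac12\Big)-\frac{(1-\sigma_0)v}M.$$
Thus $\mathcal T(\theta)\ge\frac34\sigma_0Mv^2$, and $\xi\ge\xi_0$ throughout.

Now $K\Theta>1-S$, and $2K/M>K^2+1$ by Lemma 2.1. Hence $2K\xi_0>K^2+w$, contradicting (6.3).

*Case 2: $\sigma_0>1$.* Then $|f|$ increases initially. Let $y_1\le L$ be the first positive zero of $|f|'$. On $(0,y_1]$ we have
$$\theta'\le1-p\theta,\qquad\theta\le\frac1\mu\int_0^y\mu\le\frac M{2-M^2},$$
where the last inequality uses (6.1) and the monotonicity of $M$. Put
$$\mathcal Q=wI+\eta^{-2}\mu|f||f|'-\Theta\theta I.$$
Since $\eta^{-2}\mu|f'|^2\ge\theta I$ and $\Theta'\le1-p\Theta$, we get
$$\mathcal Q'\ge2I(G\sigma+p\Theta\theta-\Theta).$$
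Wherever $\mathcal Q<0$, we have $w<\Theta\theta\le1/(2-M^2)$. At such points $\mathfrak g\ge\sigma\frac{2-M^2}{1-M^2}\ge1$, and so $\mathcal Q'\ge2I(\bar G-\Theta)\ge0$. As $\mathcal Q(0)=0$, it follows that $\mathcal Q\ge0$. Hence $w\ge\Theta\theta>0$ at $y_1$.

On $[y_1,L]$ we have $0<w<1-S<K\Theta$. Set
$$\theta_+=\Theta,\qquad\theta_-=w/\Theta,\qquad\xi_0=\tfrac12(\theta_++\theta_-),$$
so that $0<\theta_-<K<\theta_+$. At $y_1$, we have $\xi=\frac12(\theta+w/\theta)\ge\xi_0$.

Since $\mathcal T$ is affine, it suffices to check (6.4) at $\theta_\pm$. Using $2\bar G=2pw+w'$, we find
$$2\mathcal T(\theta_\pm)=\pm(\theta_+-\theta_-)(1-p\theta_\pm-\theta_\pm').$$
For $\theta_+$ this is nonnegative by (6.5). For $\theta_-$,
$$\begin{aligned}\Theta(\theta_-'+p\theta_--1)&=2\bar G-\Theta-\theta_-(p\Theta+\Theta')\\&\ge2\bar G-\Theta-K(1-2\delta^3v)\ \ge\ Mv(1-2\delta+2\delta^3)>0.\end{aligned}$$
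Thus $\xi\ge\xi_0$ at $L$. But $\theta_-<K<\theta_+$ gives $2K\xi_0>K^2+w$, again contradicting (6.3). ∎

**Proof of Theorem 1.2 (i).** We deform $\Lambda$, starting from $\Lambda=0$. For $\Lambda=0$, put $\nu=\lambda+2$ and
$$H=M(|\nu f|^2+|f'|^2)+2\operatorname{Re}(\overline{\nu f}f').$$
By (3.2) and (6.1),
$$H'+\big(p+(1-2\operatorname{Re}\nu)M\big)H=2v\big(|f'|^2+\beta M^2|\nu f|^2\big)+2\operatorname{Re}\nu\,(1-M^2)\big(|\nu f|^2+|f'|^2\big).$$
As $H(0)=0$, we have $H(L)\ge0$ when $\operatorname{Re}\nu\ge0$. At a zero of $\mathcal D$ with $\nu\ne0$, however,
$$H(L)=\big(M(L)(1+\kappa^2)-2\kappa\big)|\nu f(L)|^2<0.$$
So for $\Lambda=0$ the only zero in $\operatorname{Re}\lambda\ge-2$ is $-2$. It moves to the left as $\Lambda$ increases, because $\partial_\lambda\mathcal D$ and $\partial_\Lambda\mathcal D=\mu(L)^{-1}\int\mu U$ are both positive there.

For bounded $\Lambda$ and $-\frac12\le\operatorname{Re}z\le0$, the usual Sturm–Liouville asymptotics give
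$$\mathcal D=\mu(L)^{-1/2}z(\sinh zL+\kappa\cosh zL)+O(1).$$
The bracket is periodic in $\eta$. Its zeros, if any, satisfy $|\operatorname{Re}z|=L^{-1}\operatorname{artanh}\min(\kappa,1/\kappa)$. This exceeds $1$, since $M'\ge1-M^2$ gives $L\le\operatorname{artanh}M(L)$.

Thus no zero enters $\operatorname{Re}\lambda>-2$ from infinity. By Lemma 6.1, none crosses the boundary line. By the argument principle, this half-plane contains no zero for any $\Lambda$. Hence $m_*\ge2$. ∎

## §7. Proof of Theorem 1.2 (ii)

Let $\gamma>1$ and $b_0\to\infty$. Then $\rho_+\to\infty$. By (2.3) and (2.4), uniformly on $[0,L]$,
$$L\to0,\qquad M\to0,\qquad\mu\to1,\qquad K,\,G,\,\kappa\to\sqrt\beta,\qquad p=O(1).$$
Hence $\mathcal D_1(\lambda)\to\sqrt\beta(\lambda+n)$ locally uniformly, and Hurwitz's theorem gives $\limsup m_*\le n$. Together with Theorem 1.2 (i), this settles $n=2$.

Let $n=3$. From $(\mathcal A_d'^2+X\mathcal A_d^2)'=\mathcal A_d^2$ we obtain
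$$\alpha(d)=\mathcal A_d'(X_d)^2\Big/\int_{-d}^{X_d}\mathcal A_d^2>0.\tag{7.1}$$
Also $\alpha(d)<1$ for $d>0$. For large $d$, we have $\mathcal A_d\ge\frac14d(X+d)^2$ on $[-d,-d+1]$, so $\alpha(d)\to1$ as $d\to\infty$. Hence $0<\alpha_*<1$.

*Step 1. The upper bound.* Fix $d>0$. Choose $\ell$ so that $\varpi=(2\kappa V(0))^{1/3}$ satisfies $\varpi L\to d+X_d$. Put $X=\varpi y-d$ and $z^2=1-V(0)+\varpi^2e$, with $e\in\mathbb C$. Locally uniformly in $e$, equation (3.2) converges to
$$f_{XX}+(X+d-e)f=0.$$
The limit of $f(L)$ vanishes at $e=d$. By Green's formula, its $e$-derivative there is $-\int_{-d}^{X_d}\mathcal A_d^2\big/\mathcal A_d'(X_d)\ne0$. So $f(L)$ has a real zero $e_0\to d$. It corresponds to $z=i\eta_0$ with $2\kappa\eta_0^2/\varpi^3\to1$.

For $z=i\eta_0+z_1$ with $z_1$ bounded, we have $e-e_0=(2i\eta_0z_1+z_1^2)/\varpi^2\to0$. By (7.1),
$$\frac{\mathcal D_\ell}{f'(L)}=1+\kappa(z+1)\frac{f(L)}{f'(L)}\longrightarrow1+\frac{z_1}{\alpha(d)}$$
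locally uniformly in $z_1$. Hurwitz's theorem gives zeros with $\operatorname{Re}z\to-\alpha(d)$. Thus $\limsup m_*\le2+\alpha_*$.

*Step 2. The lower bound.* Suppose that along a sequence $b_0\to\infty$ there are zeros with $\alpha\to\alpha_\infty<\alpha_*$. We pass to subsequences freely. By (3.5), $\alpha>0$.

First, $W(L)\to+\infty$. Otherwise $W\le C$, and $\varrho=|f|'/|f|$ satisfies $\varrho'\ge-C-p\varrho-\varrho^2$ with $\varrho(0)=0$. Then $\varrho(L)\ge-CL$, whereas the boundary condition gives $\varrho(L)=-\kappa(1-\alpha)$.

Hence $|\eta|\to\infty$, $V=O(\eta^2)$ and $W(L)-W(0)=o(\eta^2)$. By (5.3) and the boundary condition,
$$\kappa\mu(L)|f(L)|^2=2\alpha I(L),\qquad\int\mu|f'|^2\le W(L)I(L),\qquad E(L)=\big(\kappa^2|z+1|^2+W(L)\big)|f(L)|^2.\tag{7.2}$$
Integrate the formula for $E'$ in (5.3), whose last term is nonnegative. Since $V\ge\eta^2-W(L)$, we obtain
$$W(0)+\big(2\kappa(1-\alpha)-o(1)\big)\eta^2I(L)\le CW(L)I(L).\tag{7.3}$$
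If $W(L)/\eta^2$ stayed away from $0$, we would have $|E'|\le CE$. This would give $|f|\le C$ and $I(L)\to0$, contradicting (7.3). So $W(L)=o(\eta^2)$ and $W'=(2\kappa+o(1))\eta^2$.

Put $\varpi=(2\kappa\eta^2)^{1/3}$, $d=-W(0)/\varpi^2$, $X=\varpi y-d$ and $X_L=\varpi L-d$. Then (7.3) becomes
$$(1-\alpha-o(1))\int_{-d}^{X_L}|f|^2dX\le d.\tag{7.4}$$
Suppose $d\to\infty$. Since $W(L)>0$, the interval of integration contains $[-d,-d+1]$. There, $(\mu|f|')'\ge-\mu W|f|$ gives $|f|\ge C^{-1}d(X+d)^2$, contradicting (7.4).

So $d\to d_\infty\in[0,\infty)$, and $f-\mathcal A_{d_\infty}\to0$ uniformly for bounded $X$. By (7.4), $I(L)=O(1/\varpi)$, so $f(L)\to0$ by (7.2). This forces $\liminf X_L\ge X_{d_\infty}$. Passing to the limit in (7.4) gives $\alpha_\infty\ge\alpha(d_\infty)\ge\alpha_*$, a contradiction. ∎

## Appendix A. Computations for the barrier function

**Lemma A.1.** *For $n=2$, the inequalities (6.5) hold, the differential one almost everywhere, with*
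$$\Theta=K+\frac{MvB(\delta)}{1+\beta},\qquad B(\delta)=\min\Big\{1,\ \frac12+\frac\delta2+\frac{\delta^2}3\Big\}.$$

**Proof.** The bounds on $\Theta-K$ follow from $B\le1$ and $vB\le\frac12$. By (2.4) and (6.1),
$$\Theta'+p\Theta=\delta^2+\frac{v^2}{1+\beta}\Big[(2-M^2)\frac{d(\delta B)}{d\delta}+2\beta M^2B\Big]\le\delta^2+v^2(1+2\delta+2\delta^2)=1-2\delta^3v.$$

Next, $(\log S)'=-2G\le-K(2-M^2)=(\log v)'$, so $S\le v$. Since $M<K$, we have $1-M^2\ge v$, and hence $M'\ge v(2+\beta M^2)$. Therefore
$$\Big(\log\frac{K^2}v\Big)'=KM^2-2\beta Mv\ge-\big(\log(2+\beta M^2)\big)'.$$
This gives $S\ge v(1-M^2)/(1+\beta M^2/2)$, which implies the lower bound for $S$ in (6.5). It also gives
$$1-S\le\delta+vM^2\Big(1+\frac\beta2(1-M^2)\Big).\tag{A.1}$$

It remains to prove $1-S<K\Theta$. This is clear where $K\ge1$, so consider a point $y>0$ with $K<1$. Then $\kappa<1$, and (2.3) forces $\beta<1$. The right side of (2.3) is therefore decreasing in $\delta$. So $K^{-2}$ is at most that expression evaluated at $\delta(y)$.

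Write $\delta(y)=e^{-l}$ and $r_0=\sinh l/l$. Using $x/(1-e^{-x})\ge1+x/2$ and $l\ge v$, we get
$$\frac KM=\frac{K^2}\delta\ge r_0(1+\beta v).$$
Also $1-M^2\le1-\delta^2\le2v$. With (A.1) and $B\le1$, these inequalities yield
$$1-S\le\delta\Big(1+\frac v{r_0}\Big),\qquad K\Theta\ge\delta(r_0+vB).$$
It thus suffices to show that
$$(r_0-1)\Big(1+\frac v{r_0}\Big)-v(1-B)>0.\tag{A.2}$$
This is clear if $B=1$ or $r_0\ge\frac32$. Otherwise, use
$$r_0-1\ge\frac{l^2}6\ge\frac{v^2}6\Big(1+v+\frac{11}{12}v^2\Big),\qquad v^3\ge v^2-\frac v4.$$
The left side of (A.2) is then at least
$$\frac v6\Big(2-6v+\frac{11}3v^2+\frac{19}{12}v^3\Big)\ge\frac v6\Big(2-\frac{32}5v+\frac{21}4v^2\Big).$$
The last quadratic has negative discriminant, so it is positive. ∎
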